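\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\P{{\mathbf P}}
\def\L{{\mathcal L}}
\def\eps{\varepsilon}
\def\la{\lessapprox}
\def\uK{\underline{K}}
\newcommand{\half}{\frac12}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\begin{document}

\title[Almost conservation laws for periodic gKdV]{An almost conservation law for periodic generalized KdV equations, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the defocusing quintic KdV equation on the circle is globally well-posed in $H^s$ for all $s\ge\half$, the full range of the local theory. So is the focusing equation below the ground state mass. For defocusing nonlinearities of degree $k+1\ge7$ we obtain global well-posedness for $s\ge\frac34-\frac1k$. In degree at most five we also construct global solutions slightly below $H^{1/2}$.
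\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the global existence of rough real-valued solutions to
\begin{equation}\label{gkdv}
u_t+u_{xxx}=F(u)_x,\qquad u(0,x)=u_0(x),\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $F$ is a real polynomial with $F(0)=0$. Smooth solutions conserve the $L^2$ norm and the energy
$$E(u):=\int \half u_x^2+G(u)\,dx,\qquad G(u):=\int_0^uF.$$

Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} developed the local theory of \eqref{gkdv} in $H^s$ for $s\ge\half$, and showed that analytic dependence on the data fails below this exponent once $\deg F\geq 3$. They proved global well-posedness for the quartic equation when $s>\frac56$. For defocusing $F=u^{k+1}$ they predicted that their method should give $s>\frac{13}{14}-\frac2{7k}$, but did not prove this, because $L^2$ is supercritical when $k>4$. Bao and Wu \cite{BW} later reached $s\ge\half$ for $F=u^4$ and $s>\frac59$ for $F=u^5$, leaving the rest of the quintic range open. These appear to be the best exponents to date (see the account in \cite{GMPR}). For $k>4$ we know of no complete proof of global well-posedness below $H^1$.

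\subsection{Main results}
Throughout, $k\ge4$ is even, $\deg F\le k+1$, and
$$p:=k+2,\qquad s_k:=\frac34-\frac1k .$$
Let $P_{\le N}$ be a smooth cutoff to frequencies $|\xi|\lesssim N$. For $N$ a power of $4$ put
$$E_N(t):=E(P_{\le N}u(t)),\qquad e_N(t):=\|\partial_xP_{\le N}u(t)\|_{L^2}^2+\|P_{\le N}u(t)\|_{L^p}^p .$$
All our results rest on the following almost conservation law.

\begin{theorem}\label{main}
Let $\delta=1/4000$. There is $\eps=\eps(k)\in(0,\frac1{12})$ with the following property. Let $u$ be a smooth solution of \eqref{gkdv} on a time interval of length at most one. Suppose that on this interval $\|u\|_{L^2}\le B$ and
\begin{equation}\label{hyp}
e_{N'}(t)\le B\,(N')^{2-2s_k+2\eps}\quad\text{for all }N'\ge N .
\end{equation}
Then for any two times $t,t'$ in the interval,
$$|E_N(t)-E_N(t')|\le C(B,F)\,N^{2-2s_k-\delta}.$$
\end{theorem}

To apply it we need the energy to be coercive, so we assume one of the following.
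\begin{itemize}
\item[(a)] $k=4$ and $\deg F\le4$.
\item[(b)] $\deg F=k+1$ and the leading coefficient is positive (the defocusing case).
\item[(c)] $k=4$, $F=-\kappa u^5+\dots$ with $\kappa>0$, and $\kappa\|u_0\|_{L^2}^4<3\pi^2/4$.
\end{itemize}
Condition (c) says that the mass is below that of the ground state on the line.

\begin{theorem}\label{gwp}
Assume (a), (b) or (c). Then \eqref{gkdv} is globally well-posed in $H^s(\T)$ for
$$s\ge\max\Big(\half,\ \frac34-\frac1k-\eps\Big).$$
In particular this holds for all $s\ge\half$ when $\deg F\le5$.
\end{theorem}

Well-posedness is meant as in \cite{CKSTT}; see Section \ref{local-sec}. Thus the quintic exponent drops from $\frac59$ to the endpoint $\half$. For $F=u^7$ we get $\frac7{12}$, where the prediction in \cite{CKSTT} was $\frac{37}{42}$. The exponent is below $\frac34$ in every degree.

The bounds behind Theorem \ref{gwp} extend a little below the local theory.

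\begin{theorem}\label{apriori}
Assume (a), (b) or (c), and let $s_k-\eps\le\sigma\le s_k$. Smooth solutions obey
\begin{equation}\label{growth}
\|u(t)\|_{H^\sigma}\le C(1+|t|)^{\sigma/\delta},
\end{equation}
where $C$ depends only on $F$, $\sigma$, a bound for $\|u_0\|_{H^\sigma}$ and, in case (c), the distance of the mass from the threshold. If $\deg F\le5$ and $\half-\eps\le\sigma<\half$, every such $u_0\in H^\sigma$ gives rise to a global distributional solution $u\in C(\R;H^\sigma)$.
\end{theorem}

We are not aware of earlier a priori $H^\sigma$ bounds with $0<\sigma<\half$ when $\deg F\ge4$. Local theory in Fourier--Lebesgue spaces not contained in $H^{1/2}$ is available in \cite{CK}. We make no claim of uniqueness for $\sigma<\half$.

\subsection{Remarks and possible extensions}
The framework is the $I$-method with correction terms \cite{CKSTT03,CKSTT}, combined with the resonant decomposition of \cite{B04,BW}. Our first correction term is built from the four-frequency multiplier of the modified KdV equation, and the resulting multiplier bounds are close to those of \cite{BW}. The improvement has three sources.

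First, we average over a unit of the original time instead of estimating each local existence interval separately. After a change of unknown, high frequency waves stay nearly linear across many such intervals, and so can only rarely concentrate. Cutting time into frequency-dependent intervals goes back to \cite{KT}, and was used for bilinear estimates for \eqref{gkdv} in \cite{MT}. The $L^6$ estimate that we use on each interval comes from decoupling \cite{BD}, as in Schippa \cite{Sch}. The change of unknown is a normal form of the kind used in \cite{BIT,OS}.

Second, when two high frequencies interact with a slowly varying background, we integrate by parts in time twice. This is possible because the resonant part left by the first integration cancels.

Third, we estimate in physical space. Low frequencies are then controlled by the potential energy, which removes the obstacle met in \cite{CKSTT} for $k>4$.

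The statement one would most like is global well-posedness for all $s\ge\half$ in every defocusing case. We do not obtain it for $k\ge6$. The conservation laws allow the truncated energy $N^{2-2s}$ to gather in a single bump of width $1/\lambda$, where $\lambda=N^{(2-2s)k/(k+4)}$. Our argument needs $\lambda$ to be at most slightly larger than $N^{1/2}$, and this is where $s_k$ comes from. We have no reason to think that $s_k-\eps$ is optimal.

\subsection{Outline}
Section \ref{linear-sec} contains two linear estimates and Section \ref{local-sec} the large data local theory. Section \ref{global-sec} deduces Theorems \ref{gwp} and \ref{apriori} from Theorem \ref{main}. We then rescale (Section \ref{period-sec}), prove Strichartz and multilinear estimates for the solution (Sections \ref{strich-sec} and \ref{multi-sec}), and prove Theorem \ref{main} in Sections \ref{three-sec} and \ref{two-sec}.

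\section{Linear estimates}\label{linear-sec}

Write $\T_\lambda=\R/2\pi\lambda\Z$ and $\L=\partial_t+\partial_x^3$. Fix an even smooth $\varphi$ with $1_{[-1,1]}\le\varphi\le1_{[-2,2]}$, and let $P_{\le K}$ have symbol $\varphi(\xi/K)$. Put $P_1=P_{\le1}$, $P_K=P_{\le K}-P_{\le K/2}$ for dyadic $K\ge2$, and $u_K=P_Ku$. The spatial mean of $f$ is $\overline f$, and $\P f=f-\overline f$. The operator $\partial_x^{-1}$ is the primitive of mean zero, so
\begin{equation}\label{prim}
\|\partial_x^{-1}\P f\|_{L^\infty_x}\le2\|f\|_{L^1_x}.
\end{equation}
For a time interval $J$ set $\|f\|_{S(J)}:=\inf_{t\in J}\|f(t)\|_{L^2_x}+\|\L f\|_{L^1_JL^2_x}$.

\begin{lemma}\label{linear}
Let $\lambda,K\ge1$ be dyadic. Suppose $f$ has spatial frequencies in $K/4\le|\xi|\le4K$, and $g$ in $|\xi|\le K/16$. Then for every $\eps>0$
\begin{align}
\|f\|_{L^6(J\times\T_\lambda)}^6&\lesssim_\eps(K\lambda)^\eps\,(K^{-1}+|J|\lambda^{-2})\,\|f\|_{S(J)}^6,\label{L6}\\
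\|fg\|_{L^2(J\times\T_\lambda)}^2&\lesssim(K^{-2}+|J|\lambda^{-1})\,\|f\|_{S(J)}^2\|g\|_{S(J)}^2.\label{bil}
\end{align}
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume $\L f=\L g=0$.

For \eqref{L6} we use \cite[Theorem 2.2]{BD}. It states that if $\zeta_n$ are $1/M$-separated points on a compact $C^2$ arc of nonvanishing curvature, then the mean of $|\sum c_ne^{i\zeta_n\cdot z}|^6$ over any square of side $\gtrsim M^2$ is $O_\eps(M^\eps\|c\|_{\ell^2}^6)$. Take $M=K\lambda$, $\zeta_n=(n/M,n^3/M^3)$ and $z=(Kx,K^3t)$, treating the two signs of $n$ separately. By periodicity in $x$, if $|J|=\lambda^2/K$ then the mean of $|f|^6$ over $J\times\T_\lambda$ is $O(M^\eps\lambda^{-3}\|f(0)\|_{L^2}^6)$. This is \eqref{L6} for such $J$. Any other $J$ is covered by $1+|J|K\lambda^{-2}$ intervals of this length.

For \eqref{bil}, apply Plancherel in $x$ and fix the output frequency $\xi$. The phase $(\xi-\xi_2)^3+\xi_2^3$ has derivative $\gtrsim K^2$ in absolute value on $|\xi_2|\le K/16$. Its values on $\Z/\lambda$ are therefore $d$-separated with $d\gtrsim K^2/\lambda$. Now use Ingham's inequality $\int_J|\sum c_je^{i\omega_jt}|^2dt\lesssim(|J|+d^{-1})\sum|c_j|^2$ for $d$-separated $\omega_j$.
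\end{proof}

\section{Local well-posedness for large data}\label{local-sec}

For general $F$ the local theorem of \cite{CKSTT} is stated for small data, with a remark on large data. We supply the extension we need. On $\R\times\T$ define
\begin{gather*}
\|u\|_{s,b}=\|\langle\xi\rangle^s\langle\tau-\xi^3\rangle^b\hat u\|_{L^2_\xi L^2_\tau},\qquad
\|u\|_{Y^s}=\|u\|_{s,\half}+\|\langle\xi\rangle^s\hat u\|_{L^2_\xi L^1_\tau},\\
\|u\|_{Z^s}=\|u\|_{s,-\half}+\|\langle\xi\rangle^s\langle\tau-\xi^3\rangle^{-1}\hat u\|_{L^2_\xi L^1_\tau}.
\end{gather*}
The substitution $v(t,x)=u(t,x-\int_0^t\overline{F'(u)}\,dt')$ is a homeomorphism of $C([0,T];H^s)$ for $s\ge\half$. It turns \eqref{gkdv} into $\L v=\P(\P F'(v)\,v_x)$. Uniqueness is always understood among solutions for which $v$ is locally in $Y^{1/2}$.

\begin{proposition}\label{lwp}
For $s\ge\half$, \eqref{gkdv} is locally well-posed in $H^s$, on a time interval depending only on $s$, $F$ and $\|u_0\|_{H^{1/2}}$.
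\end{proposition}

\begin{proof}
Let $\eta(t)$ be a bump function equal to $1$ on $[-1,1]$. We quote the following from \cite[Section 3, Theorem 1 and (9.2)]{CKSTT}. We have $Y^s\subset C_tH^s$. The solution of $\L v=H$, $v(0)=u_0$ obeys $\|\eta v\|_{Y^s}\lesssim\|u_0\|_{H^s}+\|H\|_{Z^s}$. Finally, for some $\gamma>0$ and all $f,g$ of mean zero,
\begin{gather}
\|u_1\cdots u_n\|_{-\half,\half}\lesssim\prod\|u_i\|_{Y^{1/2}},\label{c1}\\
\|\langle\xi\rangle^{1/2}\langle\tau-\xi^3\rangle^{-1+\gamma}\widehat{\P(fg)}\|_{L^2_\xi L^1_\tau}\lesssim\|f\|_{-\half,\half}\|g\|_{-\half,\half}.\label{c2}
\end{gather}
In a product with $\xi=\xi_1+\xi_2$, one of the three modulations is at least $|\xi\xi_1\xi_2|$. Put the corresponding function in $L^2$ and use Bourgain's estimate $\|u\|_{L^4}\lesssim\|u\|_{0,1/3}$ \cite{B93} on the other two. By duality this gives
\begin{equation}\label{c3}
\|\P(fg)\|_{\half,-\half}\lesssim\|f\|_{-\half,\half}\|g\|_{-\half,\frac13}+\|f\|_{-\half,\frac13}\|g\|_{-\half,\half}.
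\end{equation}
If $f$ is supported in $|t|\lesssim T\le1$, then $\|f\|_{s,1/3}\lesssim T^{1/8}\|f\|_{s,1/2}$ by H\"older and Sobolev in time. So for such $f$ and $g$, \eqref{c3} gains a factor $T^{1/8}$. Its left side controls that of \eqref{c2} with $\gamma$ replaced by $-\gamma$. By Cauchy--Schwarz between the two weights,
$$\|\P(fg)\|_{Z^{1/2}}\lesssim T^{1/16}\|f\|_{-\half,\half}\|g\|_{-\half,\half}.$$
Multiplication by $\eta_T=\eta(t/T)$ is bounded on $Y^s$ uniformly in $T$, by Young's inequality and $\|\hat\eta_T\|_{L^1}+\|\eta_T\|_{H^{1/2}}\lesssim1$. Together with \eqref{c1}, this shows that the Duhamel map with nonlinearity $\P(\P F'(\eta_Tv)\,\partial_x(\eta_Tv))$ is a contraction on a ball of $Y^{1/2}$ when $T$ is small in terms of $\|u_0\|_{H^{1/2}}$. It also gives uniqueness.

The norms in \eqref{c1}--\eqref{c3} depend only on the sizes of Fourier transforms. Hence we may add $s-\half$ derivatives to the left side and to one factor on the right. This gives persistence of regularity and continuous dependence in $H^s$.
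\end{proof}

\section{Global well-posedness}\label{global-sec}

In this section we assume Theorem \ref{main}. Under (a), (b) or (c),
\begin{equation}\label{coercive}
\|f_x\|_{L^2}^2+\|f\|_{L^p}^p\lesssim1+|E(f)|\qquad\text{whenever }\|f\|_{L^2}\le\|u_0\|_{L^2}.
\end{equation}
This is clear in case (b). In the other cases it follows from the Gagliardo--Nirenberg inequality on the circle \cite{LRS}: for every $\gamma>0$,
$$\|f\|_{L^6}^6\le(4\pi^{-2}+\gamma)\|f\|_{L^2}^4\|f_x\|_{L^2}^2+C_\gamma\|f\|_{L^2}^6 .$$
By Proposition \ref{lwp}, smooth data therefore have global smooth solutions.

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $u$ be smooth and put $d_N=1+\|\partial_xP_{\le N}u_0\|_{L^2}^2$. Then $\sum_NN^{2\sigma-2}d_N\lesssim1+\|u_0\|_{H^\sigma}^2$. Since $H^\sigma\subset L^p$, \eqref{coercive} gives
$$e_N(t)\le C_0\,(d_N+|E_N(t)-E_N(0)|).$$
Choose $B\ge\|u_0\|_{L^2}$ with $C_0d_N\le\frac14BN^{2-2\sigma}$ for all $N$, and fix $T$. As long as
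\begin{equation}\label{boot}
\sup_{N\ge N_0}N^{2\sigma-2}e_N(t)\le B,
\end{equation}
we may apply Theorem \ref{main} on successive unit intervals. For $|t|\le T$ and $N\ge N_0$ it yields
\begin{equation}\label{improved}
e_N(t)\le C_0d_N+C(B)(1+T)N^{2-2\sigma-\delta}.
\end{equation}
If $N_0$ is a large multiple of $(1+T)^{1/\delta}$, this improves $B$ to $B/2$ in \eqref{boot}. The supremum in \eqref{boot} is continuous in $t$, so \eqref{improved} holds on all of $[-T,T]$. Summing, for $N_1\ge N_0$ we get
\begin{equation}\label{tail}
\|(1-P_{\le N_1})u(t)\|_{H^\sigma}^2\lesssim\sum_{N\ge N_1}N^{2\sigma-2}d_N+(1+T)N_1^{-\delta}.
\end{equation}
Taking $N_1=N_0$ and using $L^2$ conservation gives \eqref{growth}.

For $u_0\in H^\sigma$, consider the solutions with data $P_{\le n}u_0$. By \eqref{growth} and \eqref{tail} they take values in a compact subset of $H^\sigma$ for $|t|\le T$. Their time derivatives are bounded in $H^{-3}$. A subsequence therefore converges in $C([-T,T];H^\sigma)$ for every $T$. As $H^\sigma\subset L^p$, the limit solves \eqref{gkdv}.
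\end{proof}

\begin{proof}[Proof of Theorem \ref{gwp}]
Apply \eqref{growth} with $\sigma=\min(s,s_k)\ge\half$ to the data $P_{\le n}u_0$. By continuous dependence, the $H^{1/2}$ norm of the solution from $u_0$ is bounded on bounded subsets of its lifespan. Proposition \ref{lwp} can thus be iterated up to any time.
\end{proof}

\section{Large periods}\label{period-sec}

The rest of the paper proves Theorem \ref{main}. Write $N=\lambda^2$; we may assume that $\lambda$ is large. Put $a=\lambda^{-2/k}$, and replace $u$, $F$, $G$ by
$$a\,u(t/\lambda^3,x/\lambda),\qquad a^{k+1}F(\cdot/a),\qquad a^pG(\cdot/a).$$
Then $\L u=F(u)_x$ on $I\times\T_\lambda$, where $|I|\le\lambda^3$. The new $F$ is a homogeneous polynomial of degree $k+1$ in $(u,a)$, with coefficients independent of $\lambda$. The cutoff $N$ becomes $\lambda$, and the energy is multiplied by $\lambda^{-1-4/k}=N^{2s_k-2}$. Our goal is now
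\begin{equation}\label{goal}
|E(P_{\le\lambda}u(t))-E(P_{\le\lambda}u(t'))|\lesssim\lambda^{-1/2000}\qquad(t,t'\in I).
\end{equation}

We write $X\la Y$ for $X\le C(\lambda K_*)^{C'\eps}Y$, where $K_*$ is the largest dyadic frequency in the estimate. Here $C'$ depends only on $k$, while $C$ may depend on $B$, $F$ and $\eps$. This absorbs powers of $\log(\lambda K_*)$, and hence sums over frequencies below $K_*$. Every infinite sum below carries a fixed negative power of $K_*$, and converges once $\eps$ is small. The constants in $\ll$ and $\sim$ between frequencies depend only on $k$. Set
$$\uK=\min(K,\lambda),\qquad \alpha_K=K^{-1}+(K\lambda)^{-1/2},\qquad\beta_K=K^{-1}+\lambda^{-1/2}.$$
Note that $\alpha_K\le\beta_K$, that $\alpha_K\lesssim1/\uK$, and that $K\alpha_K$ and $K\beta_K$ increase with $K$. Since $2-2s_k\le1$, the hypotheses of Theorem \ref{main} give, at each time,
\begin{equation}\label{H}
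\|u\|_{L^2_x}^2\lesssim\lambda^{1-4/k},\quad\|u_1\|_{L^p_x}+\|\partial_xu_1\|_{L^2_x}\la1,\quad\|u_K\|_{L^2_x}\la\alpha_K\ \ (K\ge2).
\end{equation}

A \emph{piece of frequency $K$} is a translate $u_K(t,x+y)$, with $y$ independent of $t$. The constant $a$ also counts as a piece of frequency $1$. A \emph{monomial} of degree $n$ is a product of $n$ pieces, and we list its frequencies as $K_1\ge K_2\ge\cdots$. Thus $F^{(j)}(u)$ is a sum of monomials of degree $k+1-j$.

An \emph{average of mass $A$} is an integral of monomials with fixed frequencies against a measure of total variation $O(A)$ in the translation parameters. For example, the derivative of a monomial is an average of mass $K_1$. The operators $P_K$ and $\P$ produce averages of mass $1$, and $\partial_xP_K$ produces averages of mass $K$. Our estimates for monomials are uniform in the translations, so they pass to averages.

\begin{lemma}\label{fixed}
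At each time the following hold.
\begin{itemize}
\item[(i)] A piece of frequency $K$ has $L^\infty_x$ norm $\la K^{1/2}\alpha_K\lesssim1$.
\item[(ii)] A monomial of degree at least $k-2$ has $L^2_x$ norm $\la\alpha_{K_1}$.
\item[(iii)] $\|\L u_K\|_{L^2_x}\la K\alpha_K$ for all $K\ge1$.
\item[(iv)] $\|u\|_{L^q_x}+\|a\|_{L^q_x}\la1$ for $p\le q\le k(k+1)$, and $\|u\|_{L^k_x}^k+\|a\|_{L^k_x}^k\la\lambda^{1/8}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Bernstein's inequality. Part (ii) follows from (i) and \eqref{H} if $K_1\ge2$. Pieces of frequency $1$ are bounded in $L^p\cap L^\infty$, which suffices for $k\ge6$ because $2(k-2)\ge p$. For $k=4$ they are bounded in $L^2$. For (iii), only monomials with $K_1\gtrsim K$ contribute to $P_KF(u)$, and we sum (ii).

For the first claim in (iv), sum $\|u_K\|_{L^q_x}\la K^{-1/q}$. Interpolation between $L^2$ and $L^p$ then gives $\|u\|_{L^k_x}^k\la\lambda^{2(k-4)/k^2}\le\lambda^{1/8}$. The bounds for $a$ are direct.
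\end{proof}

We also need a paralinearization of the equation. Let $K\gg1$. Put $u_{lo}=P_{\le K/C_1}u$, where $C_1$ is a constant large enough that polynomials of degree $k+1$ in $u_{lo}$ have frequency $\ll K$. Let $V=F'(u_{lo})$ and $R=F(u)-F(u_{lo})-V(u-u_{lo})$. With $\tilde u=\sum_{K'\sim K}u_{K'}$,
\begin{equation}\label{para}
\L u_K=V\partial_xu_K+r,\qquad r:=[\partial_xP_K,V]\tilde u+\partial_xP_KR .
\end{equation}
The commutator is an integral of $V_x(x+y)\tilde u(x+y')$ against a measure of bounded total variation. Every monomial of $R$ has two pieces of frequency $\gtrsim K$. Hence
\begin{equation}\label{rform}
\parbox{0.85\textwidth}{$r$ is a sum of averages of monomials of degree $k+1$, of mass $\min(K,K_2)$, in which either $K_1\sim K$ or $K_1\sim K_2\gtrsim K$.}
\end{equation}

\section{Strichartz estimates for the solution}\label{strich-sec}

From now on $\|\cdot\|_q$ denotes the time-averaged norm
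$$\|f\|_q:=\Big(\lambda^{-3}\int_I\int_{\T_\lambda}|f|^q\,dx\,dt\Big)^{1/q}.$$
Let $f,g$ have the frequency supports of Lemma \ref{linear}. Suppose that both have $L^\infty_tL^2_x$ norm at most $1$, and that $\L f$, $\L g$ have $L^1_IL^2_x$ norm at most $\lambda^3\theta$. The latter holds if $\|\L f\|_2,\|\L g\|_2\le\theta$. We can cut $I$ into $O(1+\lambda^3\theta)$ intervals on which the $S(J)$ norms are $O(1)$. Summing Lemma \ref{linear} over them gives
\begin{equation}\label{avg}
\|f\|_6^6\la\frac\theta K+\lambda^{-2},\qquad\|fg\|_2^2\lesssim\frac\theta{K^2}+\lambda^{-1}.
\end{equation}
By Lemma \ref{fixed}(iii) we can take $\theta\la K$ for a normalized $u_K$, so
\begin{equation}\label{crude}
\|u_K\|_q\la\alpha_K\qquad(2\le q\le6,\ K\ge2).
\end{equation}
We shall improve this twice.

\begin{lemma}\label{second}
For $K\ge2$,
\begin{equation}\label{mod}
\|\L u_K\|_2\la K\beta_K\alpha_K,\qquad\|u_K\|_6\la\beta_K^{1/6}\alpha_K .
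\end{equation}
If $h$ is a monomial of degree at least $k-1$, then
\begin{align}
\|h\|_2&\la\beta_{K_1}\alpha_{K_1}\alpha_{K_2}\quad\text{when }K_2\ll K_1,\label{sep}\\
\|h\|_2&\la\beta_{K_1}\alpha_{K_1},\label{w1}\\
\|h\|_2&\la\beta_{K_1}^{3/4}\alpha_{K_1}\alpha_{K_2}.\label{w2}
\end{align}
The bound \eqref{sep} also holds in degree two if $K_2\ge2$.
\end{lemma}

\begin{proof}
Let $\theta_K=1+\max_{K'\le K}\|\L u_{K'}\|_2/\alpha_{K'}$. Suppose first that $K_2\ll K_1$, and apply \eqref{avg} with $f$ the top piece. If $K_2\ge2$, take $g$ to be the second piece and put the rest in $L^\infty$. If $K_2=1$, take $g$ to be the product of all the other pieces. Then $\|g\|_{L^2_x}\la1$ by Lemma \ref{fixed}(ii). Also $\|\L g\|_{L^2_x}\la1$, because every term of $\L g$ contains $\L u_1$ or a spatial derivative of $u_1$. In both cases
\begin{equation}\label{prelim}
\|h\|_2\la\big(\lambda^{-1/2}+K_1^{-1}\theta_{K_1}^{1/2}\big)\alpha_{K_1}\alpha_{K_2}.
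\end{equation}
If instead $K_2\sim K_1$, then $\|h\|_2\la\alpha_{K_1}^2$. This follows from \eqref{crude} with $q=4$, or from Lemma \ref{fixed}(ii) when $K_2=1$.

The monomials contributing to $P_KF(u)$ have $K_1\sim K$ or $K_1\sim K_2\gtrsim K$. Summing, we find constants $C,C'$ with
$$\theta_K\le C(\lambda K)^{C'\eps}\big(K\beta_K+\theta_{CK}^{1/2}\big).$$
The quantity $\Theta=\sup_K\theta_K/(K\beta_K(\lambda K)^{2C'\eps})$ is finite since $u$ is smooth. As $K\beta_K\ge1$, it satisfies $\Theta\lesssim1+\Theta^{1/2}$. Thus $\theta_K\la K\beta_K$. Now \eqref{mod} follows using \eqref{avg}, \eqref{sep} follows from \eqref{prelim}, and \eqref{w1} follows from the two cases above.

Let $f$ be a piece of frequency $K$, and $H$ a monomial of degree at least $k-3$ with frequencies at most $K$. Then $fH^2$ has degree at least $k-1$. By H\"older and \eqref{w1},
\begin{equation}\label{L3}
\|fH\|_3\le\|fH^2\|_2^{1/2}\|f\|_6^{1/2}\la(\beta_K\alpha_K)^{1/2}\|f\|_6^{1/2}.
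\end{equation}
It remains to prove \eqref{w2} when $K_1\sim K_2\ge2$. Write $h=f_1f_2H$ and bound it by $\|f_1H\|_3\|f_2\|_6$. By \eqref{L3} and \eqref{mod} we gain $\beta_{K_1}$ to the power $\half+\frac1{12}+\frac16=\frac34$.
\end{proof}

The second improvement uses a change of unknown which removes the transport term in \eqref{para}.

\begin{lemma}\label{third}
For $K\ge\lambda^{1/2}$ we have $\|u_K\|_6\la\lambda^{-1/16}\uK^{-1/6}\alpha_K$. In particular,
\begin{equation}\label{good6}
\|u_K\|_6\la\lambda^{-7/48}\alpha_K\ \ (K\ge\lambda^{1/2}),\qquad\|u_K\|_6\la\lambda^{-11/48}\alpha_K\ \ (K\gtrsim\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Here $\beta_K\sim\lambda^{-1/2}$. In the notation of \eqref{para}, put
$$z=u_K,\quad Z=\partial_x^{-1}z,\quad c(t)=\overline V,\quad\Phi=\partial_x^{-1}\P V,\quad\L_c=\L-c\,\partial_x .$$
By Lemma \ref{fixed}(iv) and \eqref{prim}, $\|\Phi\|_{L^\infty}\la\lambda^{1/8}$ and $|c|\la\lambda^{-7/8}$. We have $\L_cz=\Phi_xz_x+r$. Hence $w:=z-\frac13\Phi Z$ satisfies
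\begin{equation}\label{weq}
\L_cw=r-V_xz-\tfrac13\Phi\,\partial_x^{-1}(\Phi_xz_x+r)-\tfrac13(\L_c\Phi)Z .
\end{equation}
Write $A=K\alpha_K\ge1$. We claim that
\begin{equation}\label{force}
\lambda^{-3}\|\L_cw\|_{L^1_IL^2_x}\la\lambda^{-3/8}A\,\alpha_K .
\end{equation}

By \eqref{rform} and \eqref{w2}, $\|r\|_2+\|V_xz\|_2\la\lambda^{-3/8}A\alpha_K$. By \eqref{w1}, $\|\Phi_xz_x\|_2\la\lambda^{-1/2}K\alpha_K$. Both $r$ and $\Phi_xz_x$ have frequency $\sim K$, so the first three terms of \eqref{weq} obey \eqref{force}.

For the last term we use the identity
\begin{equation}\label{chain}
\L F'(f)=F''(f)\L f+\tfrac32\big(F'''(f)f_x^2\big)_x-\tfrac12F^{(4)}(f)f_x^3 .
\end{equation}
With $f=u_{lo}$ it gives
$$\L_c\Phi=-c\,\P V+\tfrac32\P\big(F'''(f)f_x^2\big)+\partial_x^{-1}\P\big(F''(f)\L f-\tfrac12F^{(4)}(f)f_x^3\big).$$
By Lemma \ref{fixed} and \eqref{crude},
$$\|f\|_{L^\infty}+\|F''(f)\|_{L^2_x}\la1,\qquad\|\L f\|_{L^2_x}\la A,\qquad\|f_x\|_q\la A\quad(2\le q\le6).$$
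We estimate $F'''(f)f_x^2Z$ by putting $f_x$, $f_x$, $Z$ in $L^6$. In all other terms we put $Z$ in $L^\infty_tL^2_x$ and its coefficient in $L^1_tL^\infty_x$, using \eqref{prim}. The total is $\la K^{-1}A^3\alpha_K$. Since $K^{-1}A^2\lesssim\lambda^{-1/2}$, this proves \eqref{force}.

The function $w$ has frequency $\sim K$, and $\|w\|_{L^2_x}\la\alpha_K$. A time-dependent translation turns $\L_c$ into $\L$ and preserves all the norms involved. So \eqref{avg} applies with $\theta=\lambda^{-3/8}A$ and gives $\|w\|_6^6\la\lambda^{-3/8}\uK^{-1}\alpha_K^6$. Finally $\|z-w\|_6\la\lambda^{1/8}K^{-1}\alpha_K\le\lambda^{-3/8}\alpha_K$ by \eqref{crude}, which is smaller than the bound claimed.
\end{proof}

\section{Multilinear estimates}\label{multi-sec}

We begin with a bilinear estimate in which the slow factor is itself a product.

\begin{lemma}\label{slow}
Let $f$ be a piece of frequency $K\gtrsim\lambda$, and $h$ a monomial of degree at least $k-1$ with $K_1\le\lambda^{1/2}$. Then
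$$\|fh\|_2\la\lambda^{-1/2}K_1^{-1/4}\alpha_K\alpha_{K_1}\alpha_{K_2}.$$
\end{lemma}

\begin{proof}
If $|I|<1$, then $\|fh\|_2\la\lambda^{-3/2}\alpha_K\,K_1\alpha_{K_1}\alpha_{K_2}$ by Lemma \ref{fixed}(i), which suffices. Assume $|I|\ge1$.

Put $A=K_1^{-3/4}\alpha_{K_1}\alpha_{K_2}$, so that $\|h\|_2\la A$ by \eqref{w2}. The function $\L h$ is an average of mass $K_1^3$ of monomials with the frequencies of $h$, plus terms in which $\L$ falls on a single piece. The latter are $\la1\lesssim K_1^3A$ in $L^2_x$, by Lemma \ref{fixed}. Hence $\|\L h\|_2\la K_1^3A$.

Cut $I$ into intervals $J$ of length $\sim\ell:=\min(\lambda K^{-2},K_1^{-3})$. Since $\ell\lesssim1/K$, Lemma \ref{fixed}(iii) gives $\|f\|_{S(J)}\la\alpha_K$. Moreover
$$\lambda^{-3}\sum_J\|h\|_{S(J)}^2\lesssim\ell^{-1}\|h\|_2^2+\ell\,\|\L h\|_2^2\la\ell^{-1}A^2 .$$
By \eqref{bil}, $\|fh\|_2^2\la K^{-2}\ell^{-1}\alpha_K^2A^2$. To finish, note that $K^{-2}\ell^{-1}\lesssim K_1/\lambda$.
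\end{proof}

\begin{proposition}\label{multi}
Let $h$ be a monomial with $K_1\sim K_2\gtrsim\lambda$. If $h$ has degree $k+2$ and $K_3\ge2$, then
\begin{equation}\label{I}
\uK_4^2\,\uK_5\,\|h\|_1\la\lambda^{-3}\uK_3^{-1/48}.
\end{equation}
If $h$ has degree $2k+2$, then
\begin{equation}\label{II}
\|h\|_1\la\lambda^{-1}\uK_3^{-1/96}\alpha_{K_1}\alpha_{K_2}\alpha_{K_3}.
\end{equation}
\end{proposition}

\begin{proof}
Write $h=f_1f_2\cdots$, with $f_i$ of frequency $K_i$. We prove \eqref{I} in three cases.

{\bf Case 1: $K_4\le\lambda^{1/2}$.} By Lemma \ref{slow},
$$K_4^2K_5\|f_2\,f_4\cdots f_p\|_2\la\lambda^{-3/2}K_4^{3/4}.$$
If $K_3\ll K_1$, then $\|f_1f_3\|_2\la\lambda^{-3/2}\uK_3^{-1}$ by \eqref{sep}, and the product is $\la\lambda^{-3}\uK_3^{-1/4}$. If $K_3\sim K_1$, then $\|f_1f_3\|_2\la\lambda^{-2}$ by \eqref{crude}, and the product is $\la\lambda^{-3-1/8}$.

In the other two cases we use $\uK_4^2\uK_5\prod_{i\le5}\alpha_{K_i}\lesssim\lambda^{-2}$. It is thus enough to show that $\|h\|_1\la\lambda^{-49/48}\prod_{i\le5}\alpha_{K_i}$.

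{\bf Case 2: $K_4>\lambda^{1/2}$ and $K_5\ll K_1$.} We have
$$\|h\|_1\le\|f_1f_5\cdots f_p\|_2\,\|f_2\|_6\|f_3\|_6\|f_4\|_6 .$$
By \eqref{sep} and \eqref{good6} we gain $\lambda^{-1}$ to the power $\half+\frac{11}{48}+\frac7{48}+\frac7{48}=\frac{49}{48}$.

{\bf Case 3: $K_5\sim K_1$.} Put $f_1,\dots,f_5$ in $L^5$ and the rest in $L^\infty$. Since $\|f_i\|_5\le\|f_i\|_2^{1/10}\|f_i\|_6^{9/10}$, \eqref{good6} gains the power $5\cdot\frac9{10}\cdot\frac{11}{48}=\frac{33}{32}$, which exceeds $\frac{49}{48}$.

For \eqref{II}, write $h=f_1f_2f_3HH'$, where $H$ and $H'$ have degrees $k$ and $k-1$. By \eqref{w1}, $\|f_1H\|_2\la\lambda^{-1/2}\alpha_{K_1}$. If $K_3\le\lambda^{1/2}$, apply Lemma \ref{slow} to $f_2\cdot f_3H'$. Otherwise \eqref{L3} and \eqref{good6} give
$$\|f_2f_3H'\|_2\le\|f_2H'\|_3\|f_3\|_6\la\lambda^{-\frac14-\frac{11}{96}-\frac7{48}}\alpha_{K_2}\alpha_{K_3}=\lambda^{-\frac{49}{96}}\alpha_{K_2}\alpha_{K_3}.\qedhere$$
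\end{proof}

Fix a dyadic $\Lambda\sim\lambda^{1/20}$, and put
$$v=P_{\le\Lambda}u,\qquad W=F'(v).$$
We call a function of time \emph{negligible} if it has the following form. It is a sum, over tuples $K_1\ge\dots\ge K_{2k+2}$ with $K_2\gtrsim\lambda$ and $K_3\gtrsim\Lambda$, of spatial integrals of averages of monomials with these frequencies. The mass of each average is either $\la K_3$ or, in tuples with $K_1\lesssim\lambda^{10}$, $\la\uK_3K_1/\lambda$.

\begin{lemma}\label{negl}
If $A(t)$ is negligible, then $\int_I|A|\,dt\la\Lambda^{-1/96}$.
\end{lemma}

\begin{proof}
The spatial integral vanishes unless $K_1\sim K_2$, and then $\alpha_{K_1}\alpha_{K_2}\sim(\lambda K_1)^{-1}$. By \eqref{II}, an average of mass $\mu$ contributes $\la\Lambda^{-1/96}\mu\,\alpha_{K_3}\lambda/K_1$. For $\mu=K_3$ this is $\la\Lambda^{-1/96}(\lambda/K_1)^{1/2}$, which is summable. For $\mu=\uK_3K_1/\lambda$ it is $\la\Lambda^{-1/96}$, and there are only $O(\log^C\lambda)$ such tuples.
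\end{proof}

The next lemma shows that a derivative falling on one of two high frequencies can be moved onto a lower one. Let $K\sim K'\gtrsim\lambda$, and let
$$Q(f,g)=\iint f(x+y_1)\,g(x+y_2)\,H_y(x)\,dx\,d\nu(y).$$
Here $H_y$ is a monomial of degree $k$ with fixed frequencies $\lesssim K$, and $\nu$ has total variation $O(1)$. We assume that $\rho:=\int|y_1-y_2|\,d|\nu|$ satisfies
\begin{equation}\label{moment}
\rho\lesssim K^{-1},\qquad\text{or}\qquad\rho\lesssim\lambda^{-1}\ \text{ and }\ K\lesssim\lambda^{10}.
\end{equation}

\begin{lemma}\label{comm}
Let $D=Q(\L u_K,u_{K'})+Q(u_K,\L u_{K'})$.
\begin{itemize}
\item[(i)] If $H_y$ has a frequency above $\Lambda$, then $D$ is negligible.
\item[(ii)] In any case $D-Q(\partial_xP_K(Wu),u_{K'})-Q(u_K,\partial_xP_{K'}(Wu))$ is negligible.
\end{itemize}
Both statements survive summation over $K$, $K'$ and the frequencies of $H_y$.
\end{lemma}

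\begin{proof}
(i) Insert \eqref{para} for $K$ and $K'$, with the same $u_{lo}$. All resulting monomials have degree $2k+2$, and have $K_2\gtrsim\lambda$ and $K_3\gtrsim\Lambda$. By \eqref{rform}, the terms containing $r$ have mass $O(K_3)$.

For the transport terms, write $f=u_K(\cdot+y_1)$, $g=u_{K'}(\cdot+y_2)$ and $V_i=V(\cdot+y_i)$. Then
$$\int(V_1f_xg+V_2fg_x)H_y=-\int fg\,(V_2H_y)_x+\int(V_1-V_2)f_xgH_y .$$
The first term has mass $O(K_3)$. In the second, a monomial of $V$ with top frequency $L\le K_3$ yields mass $K\min(1,\rho L)$ after integration in $\nu$. By \eqref{moment} this is $O(K_3)$, or else it is $O(\uK_3K_1/\lambda)$ with $K_1\lesssim\lambda^{10}$.

(ii) The function $\L u_K-\partial_xP_K(Wu)$ is given by the right side of \eqref{para} with $V-W$ in place of $V$, and with the same $R$. Every monomial of $V-W$ has a frequency above $\Lambda$, and every monomial of $R$ has two frequencies $\gtrsim K$. So again $K_3\gtrsim\Lambda$, and the argument for (i) applies.

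Each final tuple of frequencies arises from $O(\log^CK_1)$ choices of $K$, $K'$ and the frequencies of $H_y$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main}: three high frequencies}\label{three-sec}

Put $g(\xi)=\varphi(\xi/\lambda)^2\xi^3$ and $b(\xi)=\xi^3-g(\xi)$. Let
$$\mathcal K=\half\|u_x\|_{L^2_x}^2-\half\|\partial_xP_{\le\lambda}u\|_{L^2_x}^2 .$$
By Lemma \ref{fixed}(iv) and \eqref{H}, $|\int G(u)-G(P_{\le\lambda}u)\,dx|\la\lambda^{-1}$. As $E(u)$ is conserved, \eqref{goal} reduces to bounding the increment of $\mathcal K$. From the equation,
$$\frac{d\mathcal K}{dt}=-i\int F(u)\,b(D)u\,dx .$$
Since $I$ may be replaced by any subinterval, it suffices to prove
\begin{equation}\label{flux}
\Big|\int_I\int F(u)\,b(D)u\,dx\,dt\Big|\la\Lambda^{-1/96}+\Lambda^6\lambda^{-3/8}.
\end{equation}
Indeed the right side is $O(\lambda^{-1/1920})$, so \eqref{goal} follows when $\eps$ is small.

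For $f_j=\sum\hat f_j(\xi)e^{i\xi x}$ define
$$\Gamma(m;f_1,\dots,f_n)=2\pi\lambda\sum_{\xi_1+\dots+\xi_n=0}m(\xi)\prod\hat f_j(\xi_j),\qquad\Omega=\xi_1^3+\dots+\xi_n^3 .$$
Then
\begin{equation}\label{ibp}
\frac d{dt}\Gamma(m;f_1,\dots,f_n)=i\,\Gamma(m\Omega;f_1,\dots,f_n)+\sum_j\Gamma(m;f_1,\dots,\L f_j,\dots,f_n).
\end{equation}
We say that $m$ has \emph{mass} $A$ if, on the frequencies involved, $m(\xi)=\int e^{iy\cdot\xi}d\nu(y)$ with $\nu$ of total variation $O(A)$. When the $f_j$ are pieces, $\Gamma$ is then the integral of an average of mass $A$. Masses multiply under products. A smooth symbol supported in $|\xi|\lesssim K$ with $|\partial^jm|\lesssim AK^{-j}$ has mass $A$, and its measure satisfies $\int|y|\,d|\nu|\lesssim A/K$.

Expanding $G$, we can write $\int F(u)b(D)u\,dx$ as a sum of terms
\begin{equation}\label{block}
\Gamma\Big(\sum_{j=1}^pb(\xi_j);f_1,\dots,f_p\Big)
\end{equation}
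with bounded coefficients, where the $f_j$ are pieces of frequencies $K_1\ge\dots\ge K_p$. Since $b$ vanishes on $[-\lambda,\lambda]$, we may assume $K_1\sim K_2\gtrsim\lambda$. This section treats the terms with $K_3>\Lambda$.

Define
$$\omega=\frac16\int_{[-1/2,1/2]^3}g'''\big(r_1(\xi_1+\xi_2)+r_2(\xi_1+\xi_3)+r_3(\xi_2+\xi_3)\big)\,dr .$$
As $g'''$ is a fixed bump function of $\xi/\lambda$, the symbol $\omega$ has mass $1$, and its measure has first moment $O(1/\lambda)$. Let $\zeta=\xi_4+\dots+\xi_p=-(\xi_1+\xi_2+\xi_3)$. Carrying out the three integrations and using that $g$ is odd, we find
\begin{equation}\label{four}
g(\xi_1)+g(\xi_2)+g(\xi_3)+g(\zeta)=\omega\,(\xi_1^3+\xi_2^3+\xi_3^3+\zeta^3).
\end{equation}
Set $m=1-\omega$ if $K_1\le\lambda^{10}$ and $K_4\le4\lambda$, and $m=1$ otherwise. Write $\sum b(\xi_j)=m\Omega+\mathcal R$.

{\bf The remainder $\mathcal R$.} If $m=1-\omega$, then \eqref{four} gives
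$$\mathcal R=-\Big[\sum_{j\ge4}g(\xi_j)-g(\zeta)\Big]+\omega\Big[\sum_{j\ge4}\xi_j^3-\zeta^3\Big].$$
On $|\xi|\lesssim K_4$ we have $|g^{(j)}|\lesssim K_4^{3-j}$, so $g'$ has mass $K_4^2$ there. By the fundamental theorem of calculus, $g(\xi_4)-g(\zeta)$ has mass $K_4^2K_5$. For $j\ge5$, $g(\xi_j)$ has mass $K_5^3$. The same holds with $\xi^3$ in place of $g$. So $\mathcal R$ has mass $\uK_4^2\uK_5$.

If $K_1\le\lambda^{10}$ and $K_4>4\lambda$, then $\mathcal R=-\sum_{j\ge5}g(\xi_j)$, which has mass $\uK_5^3\le\uK_4^2\uK_5$. By \eqref{I}, these two cases contribute $\la\Lambda^{-1/48}$ to \eqref{flux}.

If $K_1>\lambda^{10}$, then $\mathcal R=-\sum g(\xi_j)$ has mass $\lambda^3$. Putting $f_1,f_2$ in $L^2_x$, the contribution is $\la\sum_{K_1>\lambda^{10}}\lambda^6\alpha_{K_1}^2\la\lambda^{-5}$.

{\bf The term $m\Omega$.} We integrate \eqref{ibp} over $I$. The boundary terms sum to $\la\sum_{K_1\gtrsim\lambda}\alpha_{K_1}^2\la\lambda^{-2}$. The terms in which $\L$ falls on $f_1$ or $f_2$ are together negligible by Lemma \ref{comm}(i), since our choice of $m$ ensures \eqref{moment}.

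If $j\ge3$, then $\L f_j$ is zero or equals $\partial_xP_{K_j}F(u)$. Expanding $F(u)$ gives averages of mass $K_j$, and only monomials of $F(u)$ with a frequency $\gtrsim K_j$ contribute. The third largest frequency of the full product is therefore $\gtrsim K_3$, where $K_3\ge K_j$ and $K_3>\Lambda$. These terms are negligible too. By Lemma \ref{negl}, the terms \eqref{block} with $K_3>\Lambda$ obey \eqref{flux}.

\section{Proof of Theorem \ref{main}: two high frequencies}\label{two-sec}

The terms \eqref{block} with $K_3\le\Lambda$ add up to
\begin{equation}\label{twohigh}
\int W\,(u-v)\,b(D)(u-v)\,dx=\half\Gamma\big(b(\xi_1)+b(\xi_2);u,u,\P W\big).
\end{equation}
Here we used that $W$ has frequency $O(\Lambda)$ and that $b$ is odd. We shall integrate by parts in time twice. The second integration is contained in the following lemma.

\begin{lemma}\label{again}
Let $f_1,f_2$ be pieces of frequency $\sim K\gtrsim\lambda$, and let $X$ be smooth. Then
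$$\Big|\int_I\int f_1f_2\,\P X\,dx\,dt\Big|\la\lambda^{-1/2}(\lambda/K)^2\,[X],\qquad[X]:=\sup_t\big(\|X\|_{L^1_x}+\|\L X\|_{L^1_x}\big).$$
\end{lemma}

\begin{proof}
Let $\phi_1=\partial_x^{-1}f_1$, $\phi_2=\partial_x^{-1}f_2$ and $\phi_3=\partial_x^{-1}\P X$. For three frequencies summing to zero, $\Omega=3\xi_1\xi_2\xi_3$. So \eqref{ibp} reads
$$3\int f_1f_2\,\P X=-\frac d{dt}\int\phi_1\phi_2\phi_3+\int(\L\phi_1)\phi_2\phi_3+\phi_1(\L\phi_2)\phi_3+\phi_1\phi_2\L\phi_3 .$$
By \eqref{prim}, $\phi_3$ and $\L\phi_3$ are $O([X])$ in $L^\infty$. For $j=1,2$ we have $\|\phi_j\|_{L^2_x}\la K^{-1}\alpha_K$, and $\|\L\phi_j\|_2\la\lambda^{-1/2}\alpha_K$ by \eqref{mod}. The time integral is thus $\la\lambda^3\lambda^{-1/2}K^{-1}\alpha_K^2[X]$, as claimed.
\end{proof}

For the first integration, observe that $b(\xi_1)+b(\xi_2)=m\Omega$ in \eqref{twohigh}, where
$$m(\xi_1,\xi_2)=-\frac1{3\xi_1\xi_2}\int_0^1b'\big(r\xi_1-(1-r)\xi_2\big)\,dr .$$
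Decompose $m$ dyadically in $|\xi_1-\xi_2|$, and cut off smoothly where $|\xi_1+\xi_2|$ is much smaller. On the relevant frequencies we obtain $m=\sum_{K\gtrsim\lambda}m_K$. Each $m_K$ is symmetric, even, and supported in $|\xi_1|\sim|\xi_2|\sim K$, with $|\partial^jm_K|\lesssim K^{-j}$.

Apply \eqref{ibp} to $\Gamma(m_K;u,u,\P W)$. The boundary terms are $\la\alpha_K^2$, and sum to $\la\lambda^{-2}$. It remains to bound the time integrals of
$$A_K=\Gamma(m_K;u,u,\P\L W),\qquad B_K=2\Gamma(m_K;\L u,u,\P W),$$
summed over $K$.

{\bf The term $A_K$.} By \eqref{chain}, $\L W=X_0+X_1$, where
\begin{align*}
X_0&=F''(v)\,\partial_xP_{\le\Lambda}\big(F(u)-F(v)\big),\\
X_1&=F''(v)\,\partial_xP_{\le\Lambda}F(v)+\tfrac32\big(F'''(v)v_x^2\big)_x-\tfrac12F^{(4)}(v)v_x^3 .
\end{align*}
The function $\P X_0$ is a sum of averages of mass $\Lambda$ of monomials of degree $2k$, each having a frequency above $\Lambda$. Its contribution is negligible. The contribution of $X_1$ has the form treated in Lemma \ref{again}.

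{\bf The term $B_K$.} By Lemma \ref{comm}(ii) we may replace $\L u$ by $\partial_x(Wu)$, with a negligible error. Split this last $W$ as $\overline W+\P W$. The mean contributes
$$-\Gamma(m_K;u,u,X_2),\qquad X_2=\overline W\,W_x .$$
The rest contributes $i\Gamma(n;u,u,\P W,\P W)$, where $n$ is the symmetrization in $\xi_3,\xi_4$ of
$$(\xi_1+\xi_4)\,m_K(\xi_1+\xi_4,\xi_2)+(\xi_2+\xi_4)\,m_K(\xi_1,\xi_2+\xi_4).$$
The symbol $n$ is odd. It is also symmetric in $(\xi_1,\xi_2)$ and in $(\xi_3,\xi_4)$. It therefore vanishes at the resonant points $(\xi,-\xi,\mu,-\mu)$.

Use $\xi_1-\xi_2$, $\xi_3$, $\xi_4$ as coordinates on the hyperplane $\sum\xi_j=0$. Since $|\partial^jn|\lesssim K^{1-j}$, we can write $n=(\xi_3+\xi_4)\tilde n$ with $|\partial^j\tilde n|\lesssim K^{-j}$. After a cutoff to $|\xi_3|,|\xi_4|\ll K$, the symbol $\tilde n$ has mass $1$, and it is supported where $|\xi_1|\sim|\xi_2|\sim K$. Our term is therefore an integral, against a measure of bounded total variation, of expressions
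$$\int f_1f_2X_3\,dx,\qquad X_3=\partial_x\big(\P W(\cdot+y_3)\,\P W(\cdot+y_4)\big),$$
where $f_1,f_2$ are pieces of frequency $\sim K$. Both $X_2$ and $X_3$ have mean zero, so Lemma \ref{again} applies to them as well.

{\bf Conclusion.} We must estimate $[X_j]$ for $j=1,2,3$. By Lemma \ref{fixed} we have $\|v\|_{L^\infty}\la1$ and $\|F(u)\|_{L^k_x}+\|F(v)\|_{L^k_x}\la1$. Since $v_t=-v_{xxx}+\partial_xP_{\le\Lambda}F(u)$, the same lemma gives
$$\|a\|_{L^k_x}+\Lambda^{-j}\|\partial_x^jv\|_{L^k_x}+\Lambda^{-j-3}\|\partial_x^jv_t\|_{L^k_x}\la\lambda^{1/(8k)}.$$
Now apply H\"older's inequality with $k$ factors in $L^k_x$. This yields
$$\|W\|_{L^1_x}+\Lambda^{-3}\big(\|W_t\|_{L^1_x}+\|X_1\|_{L^1_x}\big)+\Lambda^{-6}\|\partial_tX_1\|_{L^1_x}\la\lambda^{1/8}.$$
Also $\|W\|_{L^\infty}\la1$, and each $X_j$ has frequency $O(\Lambda)$. Hence $[X_j]\la\Lambda^6\lambda^{1/8}$ for $j=1,2,3$.

Summing Lemma \ref{again} over $K\gtrsim\lambda$, these three terms contribute $\la\Lambda^6\lambda^{-3/8}$. The negligible terms contribute $\la\Lambda^{-1/96}$ by Lemma \ref{negl}. This establishes \eqref{flux}, and with it Theorem \ref{main}. \qed

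\end{document}
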